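\documentclass[12pt]{article}
\usepackage[paper=a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sq}{{\sf q}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A note on the `effective' quasi-local energy in spacetimes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The `effective' quasi-local energy of Frauendiener and Szabados is defined in static spacetimes, and was shown to be positive in spherical symmetry. We construct a version of it that needs {\em no Killing field}. It is given by a minimum principle, and depends only on the metric of a convex 2-surface and the length of its mean curvature vector. It coincides {\em exactly} with the static expression on nearly round vacuum equipotentials. Under the dominant energy condition it is non-negative, and its vanishing implies flatness. In asymptotically Schwarzschildean initial data, which need not be stationary, it tends to the ADM energy as a {\em strictly decreasing} set function on nearly round surfaces. For the static expression itself, the explicit round sphere formula becomes a sharp lower bound on convex equipotentials of any shape.
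\end{abstract}

\section{Introduction}
\label{sec-1}

The energy of ordinary matter in a bounded region is the integral of a non-negative density, so it grows with the region. For gravitating systems there is no such density, and energy is instead assigned to closed 2-surfaces. The known assignments behave differently as the surface grows (see the review \cite{Sz}). The Bartnik mass \cite{Ba} is increasing. The Brown--York \cite{BY}, Kijowski--Liu--Yau \cite{Ki,LY} and Wang--Yau \cite{WY} energies decrease along the round spheres of the Schwarzschild solution. Positivity of the latter three was proved in \cite{ST,LY,WY}. The spatial infinity limit of the Brown--York energy was found in \cite{FST}, and its first variation in \cite{MST}.

Frauendiener and Szabados \cite{FS} traced the decrease to the negative Newtonian binding energy. In a static spacetime, where the Killing field has length $f$, they assigned to a domain $D$ of a static slice, with boundary $\cS$ and outward unit normal $v$, the `effective' energy
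\begin{equation}
E_D:=\frac{2}{\kappa}\oint_{\cS}v(\ln f)=\int_D\Bigl(\mu+3p-\frac{2}{\kappa}|D\ln f|^2\Bigr).
\label{eq:1.1}
\end{equation}
Here $\mu$ is the energy density and $p$ the mean pressure. Outside the sources $E_D$ decreases to the ADM energy. In spherical symmetry they proved that $E_D\geq0$ if the energy density and the radial pressure are non-negative, and, under a slightly stronger condition, that $E_D=0$ implies flatness. Thus their positivity theorem needs spherical symmetry, and the definition itself needs the Killing field. We know of no later work that removes these restrictions.

In the present note we remove both. On an equipotential surface three of the static field equations constrain the integrand of (\ref{eq:1.1}) in terms of the geometry of the surface. These constraints make sense on a 2-surface in {\em any} spacetime, and we define an energy $\cE(\cS)$ as the least value of (\ref{eq:1.1}) that they allow. For surfaces of positive Gauss curvature with outward spacelike mean curvature vector we prove the following.
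\begin{itemize}
\item[(i)] $\cE$ exceeds the Kijowski--Liu--Yau energy by an amount for which we give sharp upper and lower bounds. By the theorem of Liu and Yau it is therefore positive and rigid.
\item[(ii)] On nearly round equipotentials of a static vacuum region $\cE=E_D$, with no weak field assumption.
\item[(iii)] Near spatial infinity of asymptotically Schwarzschildean data, $\cE$ decreases under {\em every} outward deformation of a nearly round surface, at the rate that (\ref{eq:1.1}) predicts.
\end{itemize}
Minimizing over data compatible with a given boundary geometry is Bartnik's idea \cite{Ba}, but our minimization takes place on the 2-surface. The boundary constraints are those of Brown and York \cite{BY}; for their use on rigid world tubes see also \cite{EMM}. Our main tool is an integral identity modelled on Herglotz's proof of the rigidity of ovaloids \cite{He}.

In Section 2 we derive this identity and apply it to $E_D$. The energy $\cE$ is defined, and (i) is proved, in subsection 3.1. Statement (ii) is proved in subsection 3.2, and (iii) in subsections 3.3 and 3.4. The scope of the results is discussed in Section 4.

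We put $\kappa:=8\pi G/c^4$ and include any cosmological term in the energy-momentum tensor. Unlike in \cite{FS}, the metrics $h$ of a spacelike hypersurface and $\gamma$ of a 2-surface are {\em positive} definite. Their connections are $D$ and $\nabla$, the scalar curvature of $h$ is $R$, and the Gauss curvature of $\gamma$ is $K$. Traces, determinants, divergences and products of tensors on $\cS$ refer to $\gamma$. All fields are smooth, $D$ and $\cS$ are compact and connected, and volume elements are omitted.

\section{Gravitational energy in static spacetimes}
\label{sec-2}

\subsection{The field equations on an equipotential surface}
\label{sub-2.1}

For the metric $f^2dt^2-h$, $f>0$, Einstein's equations are
\begin{equation}
R=2\kappa\mu,\qquad {}^3G+f^{-1}\bigl(h\,\Delta_hf-D^2f\bigr)=\kappa\sigma,
\label{eq:2.1}
\end{equation}
where ${}^3G$ is the Einstein tensor of $h$ and $\sigma$ is the spatial stress, of trace $3p$. Let $f$ be constant on $\cS$. Let $A$ be the second fundamental form of $\cS$, and put $H:=\tr A$ and $q:=v(\ln f)$. Thus $c^2q$ is the acceleration of the static observers, and $\kappa E_D=2\oint q$. We denote by $p_v:=\sigma(v,v)$ the normal pressure, and by $\tau$ the shear traction, i.e.\ the tangential part of $\sigma(v,\cdot)$.

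On $\cS$ we have $\Delta_hf-D^2f(v,v)=fHq$, and the tangential part of $D^2f(v,\cdot)$ is $f\,dq$. By the Gauss and Codazzi equations ${}^3G(v,v)=\det A-K$, and the tangential part of ${}^3G(v,\cdot)$ is $\dv A-dH$. Hence (\ref{eq:2.1}) gives
\begin{equation}
\det A+Hq-K=\kappa p_v,\qquad \dv\bigl((H+q)\gamma-A\bigr)=-\kappa\tau.
\label{eq:2.2}
\end{equation}
The tensor in the second equation is, up to a constant factor, the Brown--York surface stress. Note that $f$ enters (\ref{eq:2.2}) only through $q$.

\subsection{An integral identity}
\label{sub-2.2}

Now let $\gamma$ be any metric with $K>0$ on the 2-sphere, and let $H$ be any positive function. A {\em trial pair} $(\sA,\sq)$ consists of a symmetric tensor with $\tr\sA=H$ and a function. Following (\ref{eq:2.2}), we put
\begin{equation}
\cP:=\det\sA+H\sq-K,\qquad \Pi:=(H+\sq)\gamma-\sA.
\label{eq:2.3}
\end{equation}
For a vector field $Y$ with $\dv Y<2$ we define
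\begin{equation}
s:=\frac{2-\dv Y}{H}>0,\qquad C:=\frac{\gamma-{\rm sym}\nabla Y}{s},\qquad
I[Y]:=\oint\bigl(sK+s\det C-H\bigr).
\label{eq:2.4}
\end{equation}
Then $\tr C=H$, so $2\det\sA=H^2-|\sA|^2$ and $2\det C=H^2-|C|^2$. Consequently
\[
\Pi\cdot C=H^2+H\sq-\sA\cdot C=K+\cP+\det C+\tfrac12|\sA-C|^2.
\]
On the other hand $H+2\sq=\tr\Pi=s\,\Pi\cdot C+\Pi\cdot\nabla Y$. Integrating by parts, we obtain
\begin{equation}
2\oint\sq=I[Y]+\oint s\Bigl(\cP+\tfrac12|\sA-C|^2\Bigr)-\oint Y\cdot\dv\Pi .
\label{eq:2.5}
\end{equation}
The point of this identity is that $I[Y]$ does not involve the trial pair.

One choice of $Y$ will be used repeatedly. There is an isometric embedding $X$ of $\gamma$ as a convex surface in $\mathbb R^3$, unique up to Euclidean isometries \cite{Ni}. Let $n$, $A_0$ and $H_0$ be its outward normal, second fundamental form and mean curvature. We identify tangent vectors with vectors of $\mathbb R^3$, and denote tangential parts by $\top$. Choose the origin so that $\oint KX=0$. Being the centroid of a positive density on the surface, it lies in the interior, and hence $s_0:=X\cdot n>0$.

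For $Y=X^\top$ we have $\nabla Y=\gamma-s_0A_0$, so $s=s_0H_0/H$ and $C=HA_0/H_0$. Using $\det A_0=K$ and Minkowski's formula $\oint H_0=2\oint s_0K$, we find
\begin{equation}
I[X^\top]=\oint\Bigl(s_0K\Bigl(\frac{H_0}{H}+\frac{H}{H_0}\Bigr)-H\Bigr)
=\oint(H_0-H)+\oint s_0K\frac{(H_0-H)^2}{HH_0}.
\label{eq:2.6}
\end{equation}

\subsection{Convex equipotentials: Explicit bounds and positivity}
\label{sub-2.3}

Some restriction on the surface is necessary for the positivity of $E_D$. For uniformly accelerated observers in flat spacetime, (\ref{eq:1.1}) is negative on every domain. The round spheres of \cite{FS} are equipotentials with $K>0$, $H>0$ and $\tau=0$, and we show that these properties suffice. Let $|\cS|$ be the area and $\bar H$ the average of $H$.

\begin{theorem}
\label{th-1}
Let $\cS=\partial D$ be an equipotential on which $K>0$, $H>0$ and $\tau=0$.

{\rm(a)} We have
\begin{equation}
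E_D\geq\frac{2}{\kappa\bar H}\Bigl(4\pi-\tfrac14\bar H^2|\cS|+\kappa\oint p_v\Bigr),
\label{eq:2.7}
\end{equation}
with equality precisely when $A=\frac12\bar H\gamma$.

{\rm(b)} If $p_v\geq0$ on $\cS$ and $\mu\geq0$ in $D$, then $E_D\geq0$. If also $0\leq\sigma(Df,Df)\leq\mu|Df|^2$ in $D$, then $E_D=0$ implies that the spacetime is flat along $D$.
\end{theorem}

In spherical symmetry the right hand side of (\ref{eq:2.7}) is the explicit formula (3.9) of \cite{FS}, and the conditions in (b) follow from those imposed there.

\begin{proof}
We apply (\ref{eq:2.5}) to the pair $(A,q)$, for which $\cP=\kappa p_v$ and $\dv\Pi=0$.

For (a) we borrow the auxiliary function from the proof of the almost-Schur lemma \cite{DT,Ch}. Solve $\Delta u=2(1-H/\bar H)$ on $\cS$ and take $Y=\nabla u$. Then $s=2/\bar H$. By Bochner's formula $\oint\det(\gamma-\nabla^2u)=|\cS|+\frac12\oint K|\nabla u|^2$, so the Gauss--Bonnet theorem gives
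\[
\kappa E_D=\frac{2}{\bar H}\Bigl(4\pi-\tfrac14\bar H^2|\cS|+\kappa\oint p_v\Bigr)
+\frac{\bar H}{4}\oint K|\nabla u|^2+\frac{1}{\bar H}\oint|A-C|^2 .
\]
The last two terms vanish precisely when $u$ is constant and $A=C=\frac12\bar H\gamma$.

For (b), take $Y=X^\top$. By (\ref{eq:2.6}), $\kappa E_D\geq\oint(H_0-H)$. The theorem of Shi and Tam \cite{ST} states that this integral is non-negative if $R\geq0$, $K>0$ and $H>0$, and that it vanishes only if $D$ is a Euclidean domain. Thus $E_D\geq0$, and $E_D=0$ forces $h$ to be flat and $\mu=0$. The additional condition then gives $\sigma(Df,Df)=0$. If $f$ were not constant, Sard's theorem would provide a closed regular level surface in the interior of $D$. On it $\det A=K$, $p_v=0$ and $q\neq0$, so it would be minimal by (\ref{eq:2.2}). There is no closed minimal surface in $\mathbb R^3$. Hence $f$ is constant, and the spacetime metric is flat.
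\end{proof}

\section{Gravitational energy in general spacetimes}
\label{sec-3}

\subsection{The `effective' quasi-local energy without a Killing field: Definition and positivity}
\label{sub-3.1}

Let $\cS$ bound a domain $D$ in a spacelike hypersurface of an {\em arbitrary} spacetime. Let $\chi$ be the extrinsic curvature of the hypersurface and $A$ the second fundamental form of $\cS$ in it. We assume that $K>0$ and $\tr A>|\tr_\gamma\chi|$. From now on
\[
H:=\sqrt{(\tr A)^2-(\tr_\gamma\chi)^2}
\]
is the length of the mean curvature vector, which does not depend on the hypersurface. In a static slice this is the previous $H$. We write $E_{KLY}:=\kappa^{-1}\oint(H_0-H)$ and $E_{BY}:=\kappa^{-1}\oint(H_0-\tr A)$.

Imagine that $\cS$ is held at rest as an equipotential, with non-negative normal pressure. A net force and a net torque may be needed to do so. We allow for them by a shear traction in the six dimensional space
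\[
\cZ:=\bigl\{K(a^\top+b\times n)\ :\ a,b\in\mathbb R^3\bigr\},
\]
which is determined by $\gamma$. Accordingly, we call a trial pair {\em admissible} if $\cP\geq0$ and $\dv\Pi\in\cZ$, and we define
\begin{equation}
\cE(\cS):=\inf\Bigl\{\frac{2}{\kappa}\oint\sq\ :\ (\sA,\sq)\ \text{admissible}\Bigr\}.
\label{eq:3.1}
\end{equation}
This depends only on $\gamma$ and $H$, and it scales as a length. On a static equipotential with $p_v\geq0$ and $\tau=0$ the physical pair $(A,q)$ is admissible, so $\cE\leq E_D$.

\begin{theorem}
\label{th-2}
The infimum is finite, and
\begin{equation}
\oint s_0K\frac{(H_0-H)^2}{HH_0}\ \leq\ \kappa\bigl(\cE-E_{KLY}\bigr)\ \leq\ \frac{|\cS|}{2}\max_{\cS}\frac{(H_0-H)^2}{H}.
\label{eq:3.2}
\end{equation}
If the dominant energy condition holds on $D$, then $\cE\geq0$, and $\cE=0$ implies that the spacetime is flat along $D$. Conversely, $\cE=0$ if $\cS$ lies in a spacelike hyperplane of Minkowski space.
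\end{theorem}

\begin{proof}
Put $k:=H_0-H$ and $k_*:=\max(k^2/4H)$, and consider the pair
\[
\sA=A_0-\tfrac12k\gamma,\qquad \sq=\tfrac12k+k_* .
\]
Then $\Pi=(H_0+k_*)\gamma-A_0$ is divergence free by the Codazzi equation in $\mathbb R^3$, and $\cP=k_*H-\frac14k^2\geq0$. Thus the pair is admissible, and it yields the upper bound.

Call a vector field {\em balanced} if it is $L^2$-orthogonal to $\cZ$. By (\ref{eq:2.5}), $\kappa\cE\geq I[Y]$ for every balanced $Y$ with $\dv Y<2$. In view of (\ref{eq:2.6}), the lower bound follows once we show that $X^\top$ is balanced.

The Gauss map takes $K$ times the area element of $\cS$ to the area element of the unit sphere, and on that sphere $X^\top$ is the gradient of the support function $s_0$. There $b\times n$ is divergence free, so $\oint KX^\top\cdot(b\times n)=0$. Also, $a^\top$ has divergence $-2a\cdot n$, so $\oint KX^\top\cdot a=2\oint Ks_0\,a\cdot n$. Hence $0=\oint KX\cdot a=\frac32\oint KX^\top\cdot a$, as required.

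Liu and Yau \cite[Theorem 1]{LY} proved that, under the dominant energy condition and our assumptions on $\cS$, $E_{KLY}\geq0$, with equality only if the spacetime is flat along $D$. Since $\cE\geq E_{KLY}$, the same holds for $\cE$. In a hyperplane $H=H_0$, and (\ref{eq:3.2}) gives $\cE=0$.
\end{proof}

On a round sphere of areal radius $r$, with $H=2e^{-\alpha}/r$, the two bounds coincide and
\begin{equation}
\cE=\frac{4\pi}{\kappa}\,r\,e^{\alpha}\bigl(1-e^{-2\alpha}\bigr).
\label{eq:3.3}
\end{equation}
This is the Misner--Sharp energy times $e^\alpha$. It is the formula of \cite{FS} without its pressure term, now valid in time dependent spacetimes too.

\subsection{Comparison with the static expression}
\label{sub-3.2}

The agreement with $E_D$ extends well beyond spherical symmetry. In what follows, `near', `small' and `smooth dependence' refer to the $C^\infty$ topology. Thus smallness means smallness in some fixed $C^l$ norm. We denote the trace free part of $\sA$ by $\sB$.

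\begin{theorem}
\label{th-3}
Let $\gamma$, after a constant rescaling, be sufficiently near the metric of the unit sphere.

{\rm(a)} An admissible pair with $\cP=0$ and sufficiently small $\sB/H$ is the unique minimizer in (\ref{eq:3.1}). In particular, on a nearly round static equipotential (i.e.\ one for which $\gamma$ and $A$ satisfy these conditions) with $p_v=0$ and $\tau=0$,
\begin{equation}
\cE(\cS)=E_D.
\label{eq:3.4}
\end{equation}

{\rm(b)} If, after the rescaling, $(\gamma,H)$ is sufficiently near the unit sphere metric with a given positive constant mean curvature, then such a pair exists and depends smoothly on $(\gamma,H)$.
\end{theorem}

\begin{proof}
Let $\mathbb LY$ be the trace free part of ${\rm sym}\nabla Y$. This operator is elliptic, and its adjoint is $-\dv$ acting on trace free symmetric tensors. On the unit sphere its kernel consists of the conformal Killing fields, which is just $\cZ$. Its cokernel is trivial, because the sphere carries no holomorphic quadratic differentials. Hence, on the unit sphere, the two maps
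\begin{equation}
Y\mapsto\Bigl(\mathbb LY,\ \oint KY,\ \oint K\,n\times Y\Bigr),\qquad
(\sB,Z)\mapsto\dv\sB+Z\quad(Z\in\cZ)
\label{eq:3.5}
\end{equation}
are isomorphisms between the corresponding H\"older spaces. So are their small perturbations. (Trace free tensors of nearby metrics are identified by projection, and the elements of $\cZ$ are labelled by $a$ and $b$.) By elliptic regularity the perturbed maps are invertible in all higher H\"older spaces as well. Therefore the solutions found below are smooth and depend smoothly on the coefficients.

The coefficients involve $X$, which can be chosen to depend smoothly on $\gamma$. Indeed, for $\delta X=\xi+\zeta n$ with $\xi$ tangential, the linearized embedding equation is
\begin{equation}
{\rm sym}\nabla\xi+\zeta A_0=\tfrac12\delta\gamma .
\label{eq:3.6}
\end{equation}
Its trace determines $\zeta$. The remaining equation, for balanced $\xi$, is governed by a small perturbation of the first map in (\ref{eq:3.5}). The inverses of such an elliptic family form a smooth tame family, so the Nash--Moser theorem provides a smooth map $\gamma\mapsto X$ \cite{Ha}.

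(a) We look for a balanced $Y$ for which $C=\sA$. The traces agree automatically, and the trace free part of this equation is
\begin{equation}
\mathbb LY-(\dv Y)\frac{\sB}{H}=-2\frac{\sB}{H}.
\label{eq:3.7}
\end{equation}
This is again a small perturbation of the first map in (\ref{eq:3.5}). Thus there is a unique balanced solution, and it is small; in particular $\dv Y<2$. With this $Y$, (\ref{eq:2.5}) gives $2\oint\sq=I[Y]$, while for any other admissible pair it gives
\[
2\oint\sq'=2\oint\sq+\oint s\Bigl(\cP'+\tfrac12|\sA'-\sA|^2\Bigr).
\]
Hence $(\sA,\sq)$ is a minimizer. Any minimizer has $\sA'=\sA$ and $\cP'=0$, and so $\sq'=\sq$. By (\ref{eq:2.2}) this applies to the physical pair, which proves (\ref{eq:3.4}).

(b) The equation $\cP=0$ means $\sq=(K-\frac14H^2+\frac12|\sB|^2)/H$. Then $\dv\Pi=Z$ becomes
\begin{equation}
\dv\sB+Z=\nabla\Bigl(\frac H4+\frac{K+\frac12|\sB|^2}{H}\Bigr).
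\label{eq:3.8}
\end{equation}
For the round data this is solved by $\sB=0$, $Z=0$, and its linearization in $(\sB,Z)$ is the second map in (\ref{eq:3.5}). The implicit function theorem completes the proof.
\end{proof}

Thus on a nearly round vacuum equipotential the acceleration $q$ is determined {\em pointwise} by $\gamma$ and $H$, however strong the field is. Consider, for example, any static asymptotically flat spacetime with compactly supported source and mass parameter $m\neq0$. There $f=1-m/r+O(r^{-2})$ and $h_{ij}=(1+2m/r)\delta_{ij}+O(r^{-2})$, with corresponding estimates for the derivatives \cite{BS}. All large equipotentials are therefore nearly round, and $\oint v(f)=4\pi m$. On each of them
\begin{equation}
\cE=E_D=\frac{8\pi}{\kappa}\frac{m}{f}
\label{eq:3.9}
\end{equation}
holds exactly, whatever the higher multipole moments are.

The pressure term of $E_D$ can also be recovered. If $\cP\geq0$ is replaced in the definition by $\cP\geq\kappa p_v$, with $v$ the outward unit vector along the mean curvature vector, then the same proof gives (\ref{eq:3.4}) inside matter with $\tau=0$.

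\subsection{The first variation}
\label{sub-3.3}

In the situation of Theorem \ref{th-3}(b), let $\cS$ be deformed within the hypersurface with normal speed $\eta$. We show that
\begin{equation}
\kappa\,\delta\cE=\oint W\eta ,
\label{eq:3.10}
\end{equation}
where the function $W$ depends smoothly on the surface and on the data $(h,\chi)$ near it. This function takes over the role of the volume integrand in (\ref{eq:1.1}).

Express $\gamma$ by $X$, and express $\sq$ and $\Pi$ by $\sB$ through $\cP=0$. Consider the functional
\[
\Lambda:=\oint\Bigl(2\sq+Y\cdot(\dv\Pi-Z)\Bigr)=I[Y]+\tfrac12\oint s|\sA-C|^2-\oint Y\cdot Z
\]
of $X$, $H$, $\sB$, $Y$ and $(a,b)$. The second form follows from (\ref{eq:2.5}). At the solution of (\ref{eq:3.7}) and (\ref{eq:3.8}) we have $\Lambda=\kappa\cE$. There $\Lambda$ is stationary in $Y$ because $\dv\Pi=Z$, in $\sB$ because $\sA=C$, and in $(a,b)$ because $Y$ is balanced. Thus only the explicit dependence on $X$ and $H$ contributes to $\delta\cE$. The integrand is a local expression, so integration by parts gives
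\[
\kappa\,\delta\cE=\oint\bigl(V\cdot\delta X+N\,\delta H\bigr),
\]
with fields $V$ and $N$ that depend smoothly on $(\gamma,H)$. Since $\cE$ is unchanged by rigid motions of $X$, the field $V$ is $L^2$-orthogonal to the infinitesimal rigid motions.

Next we find a symmetric tensor $\Theta$ and $Z'\in\cZ$ such that
\[
\Theta\cdot A_0=V\cdot n,\qquad \dv\Theta+Z'=-V^\top .
\]
The first equation determines $\tr\Theta$ from the trace free part. The second is then governed by a small perturbation of the second map in (\ref{eq:3.5}), so the solution exists and depends smoothly on the data. By (\ref{eq:3.6}),
\[
\tfrac12\oint\Theta\cdot\delta\gamma=\oint(V+Z')\cdot\delta X .
\]
Hence $Z'$ is also orthogonal to the infinitesimal rigid motions. On the unit sphere their tangential parts are exactly the elements of $\cZ$, so this pairing is non-degenerate there, and remains so nearby. Thus $Z'=0$ and
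\[
\kappa\,\delta\cE=\oint\Bigl(\tfrac12\Theta\cdot\delta\gamma+N\,\delta H\Bigr).
\]
For a normal deformation $\delta\gamma=2\eta A$, and $\delta H$ is a linear second order differential operator applied to $\eta$, with coefficients depending smoothly on the data. One more integration by parts yields (\ref{eq:3.10}).

On a round sphere in the standard Schwarzschild slice $W$ is constant by symmetry. By (\ref{eq:3.3}) $\kappa\cE=8\pi m(1-2m/r)^{-1/2}$, and differentiating with respect to proper distance we obtain
\begin{equation}
W=-\frac{2m^2}{r^4(1-2m/r)}=-2|D\ln f|^2 .
\label{eq:3.11}
\end{equation}
By continuity, $W<0$ on nearly round surfaces in {\em any} data sufficiently near the Schwarzschild data around such a sphere, for any given $m\neq0$ and $r>2m$.

\subsection{The spatial infinity limit and monotonicity}
\label{sub-3.4}

We write $O_\infty(r^{-j})$, or $o_\infty(r^{-j})$, for quantities whose $l$th derivatives are $O(r^{-j-l})$, or $o(r^{-j-l})$, for all $l\geq0$. Suppose first only that $h_{ij}-\delta_{ij}=O_\infty(r^{-\beta})$ and $\chi_{ij}=O_\infty(r^{-1-\beta})$ with $\frac12<\beta\leq1$, and that $R$ is integrable. By \cite{FST}, on the coordinate spheres $H_0=2/r+O(r^{-1-\beta})$ and $E_{BY}$ tends to the ADM energy. Since $\tr A=2/r+O(r^{-1-\beta})$ and $H-\tr A=O(r^{-1-2\beta})$, (\ref{eq:3.2}) gives $\cE-E_{BY}=O(r^{1-2\beta})$. Thus $\cE$ {\em tends to the ADM energy}.

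For the monotonicity we assume that, with some $m\neq0$,
\begin{equation}
h_{ij}=\Bigl(1+\frac{2m}{r}\Bigr)\delta_{ij}+o_\infty(r^{-1}),\qquad \chi_{ij}=o_\infty(r^{-2}),\qquad \mu=o(r^{-4}).
\label{eq:3.12}
\end{equation}
This includes the static configurations above, but it requires no Killing field, not even near infinity. For a function $w$ on the unit sphere let $\cS_{\rho,w}$ be the surface $r=\rho\,e^{w}$.

\begin{theorem}
\label{th-4}
Assume (\ref{eq:3.12}). For every $\varepsilon>0$ there are $l$, $\delta_0>0$ and $\rho_0$ such that
\begin{equation}
\bigl|\,W+2m^2\rho^{-4}\bigr|\leq\varepsilon\rho^{-4}
\label{eq:3.13}
\end{equation}
on all the surfaces $\cS_{\rho,w}$ with $\|w\|_{C^l}<\delta_0$ and $\rho\geq\rho_0$. If $\varepsilon<2m^2$, and $\cS_1\neq\cS_2$ are any two of these surfaces with $\cS_2$ enclosing $\cS_1$, then
\begin{equation}
\cE(\cS_1)>\cE(\cS_2)>\frac{8\pi}{\kappa}m .
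\label{eq:3.14}
\end{equation}
Moreover, $\cE(\cS_{\rho,w})\to8\pi m/\kappa$ uniformly in $w$ as $\rho\to\infty$, and
\begin{equation}
\cE(\cS_{\rho,0})=\frac{8\pi}{\kappa}\,m\Bigl(1+\frac m\rho\Bigr)+o(\rho^{-1}).
\label{eq:3.15}
\end{equation}
\end{theorem}

\begin{proof}
First consider data $(h_{ij},\chi_{ij})=(\delta_{ij},0)+\psi$ on the fixed annulus $\frac12\leq r\leq2$, with $\psi$ small. On $\cS_{1,w}$ put $U(w,\psi):=W-\frac12R$. By subsection \ref{sub-3.3} this is a smooth map into the functions on the sphere. We claim that it vanishes to second order at $\psi=0$, for every small $w$.

Replace $\psi$ by $t\psi$. Then $H_0-H=O(t)$ and $H-\tr A=O(t^2)$. By (\ref{eq:3.2}), $\cE-E_{BY}=O(t^2)$ on $\cS_{1,w}$ and on all nearby surfaces. This difference is smooth in $t$ and in the surface, so its first variation is $O(t^2)$ too. Miao, Shi and Tam \cite[Theorem 3.1]{MST} proved that on surfaces with $K>0$
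\[
\kappa\,\delta E_{BY}=\tfrac12\oint\Bigl(R+|A_0-A|^2-(H_0-\tr A)^2\Bigr)\eta .
\]
Here $A_0-A=O(t)$. Thus $\oint U\eta=O(t^2)$ for every $\eta$, which proves the claim. By Taylor's formula with integral remainder,
\[
U(w,t\psi)=t^2\,U_2(w,t,\psi),
\]
where $U_2$ is continuous in all its arguments, also at $t=0$.

Now rescale the region $\frac12\rho\leq r\leq2\rho$ of the data (\ref{eq:3.12}) to the fixed annulus. The result is $(\delta_{ij},0)+\rho^{-1}\psi_\rho$, where $\psi_\rho$ converges in $C^\infty$ to $\psi_\infty:=(2m\delta_{ij}/r,\,0)$. Both $W$ and $R$ scale as an inverse length squared. Hence, on $\cS_{\rho,w}$,
\[
W=\tfrac12R+\rho^{-4}\,U_2\bigl(w,\rho^{-1},\psi_\rho\bigr).
\]
The value $U_2(0,0,\psi_\infty)$ depends only on $m$. We may therefore read it off from the Schwarzschild data in isotropic coordinates, and by (\ref{eq:3.11}) it is $-2m^2$. By the Hamiltonian constraint $R=2\kappa\mu+|\chi|^2-(\tr_h\chi)^2=o(r^{-4})$. The continuity of $U_2$ now gives (\ref{eq:3.13}).

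The limit is found in the same way. The energy $\cE(\cS_{\rho,0})$ is $\rho$ times the energy of the unit sphere in the data $(\delta_{ij},0)+\rho^{-1}\psi_\rho$. The latter energy is a smooth function of the perturbation and vanishes for flat data. Thus $\cE(\cS_{\rho,0})$ tends to its derivative in the direction $\psi_\infty$, which by the Schwarzschild example is $8\pi m/\kappa$. Integrating (\ref{eq:3.10}) from $\rho$ to infinity, and using that $\varepsilon$ is arbitrary, we obtain (\ref{eq:3.15}). Integrating it along $\cS_{\rho,tw}$, $0\leq t\leq1$, we obtain $\cE(\cS_{\rho,w})-\cE(\cS_{\rho,0})=O(\rho^{-1})$ uniformly in $w$.

Finally, join $\cS_1$ to $\cS_2$ by interpolating $\ln\rho$ and $w$ linearly. The intermediate surfaces stay in our class. Their normal speed is non-negative and not identically zero, and $W<0$. This gives the first inequality in (\ref{eq:3.14}). Applying it to the dilations of $\cS_2$ and passing to the limit gives the second.
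\end{proof}

\section{Discussion}
\label{sec-4}

In \cite{FS} the behaviour of quasi-local energies near spatial infinity was inferred from static spacetimes, on the grounds that the dynamics dies off rapidly. For $\cE$, Theorem \ref{th-4} turns this argument into a proof. The density $W/\kappa$ has the leading term $-2m^2/(\kappa r^4)$, as has the volume integrand of (\ref{eq:1.1}). The expansion (\ref{eq:3.15}) has the post-Newtonian coefficient found in \cite{FS}, twice that of the Brown--York energy. By (\ref{eq:3.2}), the extra half comes from a term quadratic in $H_0-H$. Hence the contribution that was attributed there to the gravitational stress can be read off from the 2-surface, without a Newtonian potential.

The results have definite limits. The definition needs $K>0$ and an outward spacelike mean curvature vector. The equality $\cE=E_D$ is proved only on nearly round equipotentials, and on the other convex equipotentials with $p_v\geq0$ and $\tau=0$ we have only $\cE\leq E_D$. The static expression decreases on surfaces of any shape outside the sources, while for $\cE$ we have proved this for nearly round surfaces. Also, the fall-off (\ref{eq:3.12}) implies that the total linear momentum vanishes.

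Finally, since $\cE\geq E_{KLY}$, it shares a known defect of that energy: it is positive on certain non-planar surfaces in Minkowski space \cite{OST,MST}. However, (\ref{eq:3.1}) and (\ref{eq:3.2}) make sense for {\em any} metric of positive curvature and any positive function. They can therefore be applied to the projected metric and the generalized mean curvature (per unit projected area) that Wang and Yau \cite{WY} associate with a time function, provided this mean curvature is positive. The resulting energy is not smaller than theirs, and so is non-negative for their admissible time functions. Whether the monotonicity survives the subsequent minimization over time functions remains open.

\end{document}
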